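\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{algo}{Algorithm}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\LB}{\texttt{L-BFGS-B}}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\half}{\tfrac12}
\newcommand{\D}{\mathcal{D}}
\newcommand{\xb}{\bar x}
\newcommand{\gb}{\bar g}
\newcommand{\vb}{\bar v}
\newcommand{\yb}{\bar y}

\title{Nonconvergence of L-BFGS-B for Strictly Convex\\ Bound-Constrained Optimization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
\LB{} is the standard quasi-Newton solver for bound-constrained optimization.
Since version~3.0 of 2011, it has projected its quasi-Newton point onto the
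feasible region and searched along the chord from the current iterate to the
projection. This avoids a search along the projected path.

We prove that the method is not globally convergent, even in exact arithmetic
and even if the objective is a strictly convex quadratic. On a problem with
three variables, the iterates started at the origin converge to an interior
point at which the gradient is nonzero. There are problems with four variables
on which the method fails from all but an arbitrarily small fraction of the
feasible region. There are problems with $n$ variables, on a box with sides of
length one or two, on which the exceptional fraction is at most
$n^{-n/2+o(n)}$. In each case the Hessian has condition number below $400$, the
same problem defeats every memory size, and the failure persists under small
perturbations of all the data.

The cause is the test that accepts the projected point. If this test is replaced
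by a comparison with the Cauchy point, then the method converges for smooth
convex functions on a bounded box, and the rate is linear under strong
convexity.
\end{abstract}

\section{Introduction}

The subject of this paper is the global convergence of the \LB{} method for the
problem
\begin{equation}\tag{BC}\label{BC}
 \mathop{\rm minimize}_{x\in\R^n}\ f(x)\quad\text{subject to}\quad
 x\in\Omega=\{\,x:\ell\le x\le u\,\},
\end{equation}
where $f$ has two continuous derivatives and the bounds are finite, with
$\ell<u$. We write $P(x)$ for the Euclidean projection of $x$ onto $\Omega$. The
method was proposed by Byrd, Lu, Nocedal and Zhu~\cite{BLNZ} and implemented by
Zhu et al.~\cite{ZBLN}. Its current form, version~3.0, is due to Morales and
Nocedal~\cite{MN}. This version is the default bound-constrained solver of
SciPy, and it is the usual benchmark for new methods.

A quasi-Newton point $\hat x_k$ computed at an iterate $x_k$ may violate many
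bounds. There are three common ways to proceed. The original \LB{} method
truncates the step at the first bound encountered. A projected-search method
follows the piecewise-linear path $P\big(x_k+\alpha(\hat x_k-x_k)\big)$, which
can activate many bounds at once. Bertsekas~\cite{Ber} analyzes such methods
with a backtracking search, and Ferry, Gill, Wong and Zhang~\cite{FGWZ}
introduce a quasi-Wolfe search that deals with the kinks of the path.
Version~3.0 of \LB{} takes a third course. It searches along the straight chord
from $x_k$ to $P(\hat x_k)$, and it reverts to truncation if this chord points
uphill. Many bounds can then be activated while an ordinary Wolfe line search is
retained. It is natural to ask whether this is enough, that is, whether the
standard method is reliable without a projected search.

There are reasons to expect that it is, at least for strongly convex $f$. In
that case the limited-memory matrices and their inverses are bounded, and the
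unconstrained method converges linearly (Liu and Nocedal~\cite{LN}). Moreover,
each iteration computes a generalized Cauchy point, which is the device that
gives convergence of the trust-region methods of Conn, Gould and
Toint~\cite{CGT} and Lin and Mor\'e~\cite{LM}. The known failures of BFGS and
limited-memory BFGS involve functions that are nonconvex (Dai~\cite{Dai},
Mascarenhas~\cite{Mas}, Diao~\cite{Diao}) or nonsmooth (Asl and
Overton~\cite{AO}, Xie~\cite{Xie}). It is also well known that the projection of
a scaled gradient step need not give descent~\cite{Ber}, and that feasible
direction methods can jam as they approach a constraint (Wolfe~\cite{Wol}). The
safeguard in version~3.0 deals with the first difficulty, and the Cauchy point
is intended to deal with the second. Laue, Blacher and Giesen~\cite{LBG} give a
convergence result for a different method, which has no Cauchy point and applies
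a stronger test to the chord. To our knowledge, there is neither a convergence
theorem nor a counterexample for version~3.0 itself.

\subsection{Contributions and organization of the paper}

The question is answered in the negative for the simplest class of problems.
(i) We give a strictly convex quadratic in three variables on which \LB{}
converges to a nonstationary point in the interior of $\Omega$. Every search
direction is a descent direction, every line search is exact, and no update is
skipped. The result holds for every memory size and on an open set of problems
and starting points.
(ii) The example is extended to every dimension in such a way that the method
fails from nearly all of $\Omega$, with a condition number that stays below
$400$. A random choice of starting point is therefore not a remedy.
(iii) We show that a change to the acceptance test restores convergence for
convex problems. This result also covers the original version of the method.
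The main result is Theorem~\ref{thm:main}, which comprises (i) and (ii).
Item~(iii) uses standard techniques and serves to locate the cause of the
failure.

Section~\ref{sec:method} specifies the method. Section~\ref{sec:family} defines
the problems and derives a closed form for the limited-memory matrix. The
convergence results are proved in Section~\ref{sec:conv}, and
Section~\ref{sec:summary} gives conclusions.

\subsection{Notation}

The $i$th component of a vector $x$ is $[x]_i$, and the subscript $k$ is an
iteration index. The symbols $e$ and $e_i$ denote the vector of ones and the
$i$th coordinate vector. The two-norm is $\norm{\cdot}$, and
$\norm{x}_G^2=x^TGx$. Vectors written as lists are column vectors, and
inequalities between vectors hold componentwise.

\section{The L-BFGS-B Method}\label{sec:method}

\subsection{The search direction}

Let $g_k=\nabla f(x_k)$, $s_k=x_{k+1}-x_k$ and $y_k=g_{k+1}-g_k$. The method
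stores at most $m$ pairs $(s_j,y_j)$, where $m\ge1$ is the memory size. If no
pair is stored, then $B_k=I$. Otherwise, let $\theta_k=y^Ty/y^Ts$ for the newest
stored pair $(s,y)$. Then $B_k$ is obtained from $\theta_kI$ by applying the
update
\begin{equation}\label{eq:bfgs}
 B\leftarrow B-\frac{Bss^TB}{s^TBs}+\frac{yy^T}{y^Ts}
\end{equation}
with each stored pair, starting with the oldest. The change in $f$ is modeled by
\[
 q_k(x)=g_k^T(x-x_k)+\half(x-x_k)^TB_k(x-x_k).
\]

\begin{algo}[One iteration of \LB, version 3.0]\label{alg}\hfill
\begin{enumerate}[\bf 1.]
\item Find the \emph{Cauchy point} $x_k^c$, which is the first local minimizer
 of $q_k$ along the path $P(x_k-tg_k)$, $t\ge0$.
\item Fix the variables that are on a bound at $x_k^c$. Let $\hat x_k$ minimize
 $q_k$ over the other variables, with their bounds ignored.
\item If
 \begin{equation}\label{eq:sign}
  g_k^T\big(P(\hat x_k)-x_k\big)\le0,
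 \end{equation}
 set $z_k=P(\hat x_k)$. Otherwise, let $z_k$ be the last feasible point on the
 segment from $x_k^c$ to $\hat x_k$.
\item Set $d_k=z_k-x_k$ and $x_{k+1}=x_k+\alpha_kd_k$, where $\alpha_k$ is found
 by a line search.
\item If $y_k^Ts_k>\epsilon_M|g_k^Ts_k|$, store $(s_k,y_k)$. Discard the oldest
 pair if there are more than $m$.
\end{enumerate}
\end{algo}

Here $\epsilon_M$ is the machine precision, which may be any number in
$[0,0.1)$. Algorithm~\ref{alg} follows the distributed code, in which
\eqref{eq:sign} is the sign test of subroutine \texttt{subsm}. The original
method~\cite{BLNZ,ZBLN} always uses the second alternative in Step~3. If
$B_k=I$, then $\hat x_k=x_k^c=P(x_k-g_k)$. Throughout the paper the arithmetic
is exact, and the stopping tests are disabled unless stated otherwise.

\subsection{The line search}

Let $\phi(\alpha)=f(x_k+\alpha d_k)$. The code uses the search of Mor\'e and
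Thuente~\cite{MT} to seek a feasible step satisfying the strong Wolfe conditions
\begin{equation}\label{eq:wolfe}
 \phi(\alpha)\le\phi(0)+\eta_A\alpha\phi'(0)\quad\text{and}\quad
 |\phi'(\alpha)|\le\eta_W|\phi'(0)|,
\end{equation}
with $\eta_A=10^{-3}$ and $\eta_W=0.9$. The counterexamples require only two
properties of the search.
\begin{description}
\item[(L1)] If $\alpha=1$ satisfies \eqref{eq:wolfe}, then $\alpha_k=1$.
\item[(L2)] If $\phi$ is a quadratic with $\phi'(0)<0$ and $\phi(1)>\phi(0)$,
 then $\alpha_k$ is the minimizer of $\phi$.
\end{description}
The first holds because the initial trial step is one when all bounds are
finite. In the situation of (L2), the second trial step is formed from the
minimizers of a quadratic and a cubic interpolant. Both interpolants equal
$\phi$, and the minimizer of $\phi$ satisfies \eqref{eq:wolfe}. Any step
satisfying \eqref{eq:wolfe} gives $y_k^Ts_k\ge0.1|g_k^Ts_k|$, so the pair is
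stored in both situations.

\section{A Family of Quadratic Programs}\label{sec:family}

\subsection{Definition of the problems}

Define
\[
 A=\begin{pmatrix}14&-9&2\\-9&6&-1\\2&-1&1\end{pmatrix},\qquad
 b_\delta=\begin{pmatrix}20-\delta\\3\\1\end{pmatrix},\qquad
 a=\begin{pmatrix}1\\2\\2\end{pmatrix}.
\]
The characteristic polynomial of $A$ is $\lambda^3-21\lambda^2+18\lambda-1$. Its
signs at $\frac1{19}$, $\frac12$, $1$ and $21$ alternate, so the eigenvalues of
$19A$ lie in $(1,399)$. For an integer $N\ge0$ and positive scalars $\delta$,
$\varepsilon$ and $W$, consider the problem in $x\in\R^3$ and $w\in\R^N$ given
by
\begin{equation}\tag{QP}\label{QP}
\begin{aligned}
 \text{minimize}\quad &f(x,w)=\tfrac{19}2x^TAx-b_\delta^Tx+\half\norm{w}^2
        +(1+\varepsilon a^Tx)\,h^Tw\\
 \text{subject to}\quad &(x,w)\in\Omega=[0,1]\times[0,2]^2\times[0,W]^N,
\end{aligned}
\end{equation}
where $h=e/\sqrt N$. If $N=0$, the terms involving $w$ are absent. The
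off-diagonal block of the Hessian has norm at most $3\varepsilon$. Hence, for
$\varepsilon<1/1203$, the Hessian is positive definite with condition number
less than $400$.

The failure takes place in the variables $x$, near the point $\xb$ defined by
\begin{equation}\label{eq:ref}
 \vb=(1,2,1),\quad \yb=A\vb=(-2,2,1),\quad \xb=\tfrac9{19}\vb,\quad
 \gb=19A\xb-b_0=(-38,15,8).
\end{equation}
The purpose of the variables $w$ is to bring nearly every starting point to the
origin in one iteration.

\subsection{The limited-memory matrix for coplanar steps}\label{sec:coplanar}

In order to include perturbations of \eqref{QP}, consider any strictly convex
quadratic in $(x,w)$ with Hessian
$\left(\begin{smallmatrix}G&E^T\\E&C_w\end{smallmatrix}\right)$. From here on,
$\ell$ and $u$ denote the bounds on $x\in\R^3$, and $\ell_w$ is the lower bound
on $w$. We make the following assumption.
\begin{description}
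\item[(A)] The current iterate, which is given the index $0$, is $(x_0,\ell_w)$.
 At most one pair is stored, and $\nabla_wf(x,\ell_w)>0$ whenever
 $\ell\le x\le u$.
\end{description}
Under (A), the variables $w$ are on their bounds at every Cauchy point, and they
never change. The subsequent iterates depend only on the function
$f(x,\ell_w)=\half x^TGx-b^Tx+\text{const}$ and the leading $3\times3$ blocks of
the quasi-Newton matrices. Accordingly, $x_k$, $g_k=Gx_k-b$ and $B_k$ now denote
these three-dimensional quantities, and $H_k=B_k^{-1}$.

If a pair $(s,y)$ is stored at iteration $0$, we call it the \emph{initial
pair}. Let $s_x$ and $y_x$ be its $x$-components. Given a scaling factor
$\omega>0$, define $\theta_0$, $Z_1$ and $Z_2$ by
\begin{equation}\label{eq:Z}
 \theta_0=\frac{y^Ty}{y^Ts},\qquad \omega Z_1=\frac{s_xs_x^T}{s^Ts},\qquad
 \omega Z_2=\frac{y_xy_x^T}{y^Ts}.
\end{equation}
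If there is no initial pair, set $\theta_0=1$, $\omega=0$, $Z_1=0$ and
$Z_2=aa^T$. With $J=G^2+E^TE$, the \emph{data} of the run and their reference
values are
\begin{align*}
 \D&=(G,\ J,\ b,\ \ell,\ u,\ x_0,\ \theta_0,\ \omega,\ Z_1,\ Z_2),\\
 \D_\delta&=\big(19A,\ (19A)^2,\ b_\delta,\ 0,\ (1,2,2),\ 0,\ 1,\ 0,\ 0,\ aa^T\big).
\end{align*}
Distances between data are measured in the maximum norm, and only data near
$\D_0$ are considered. The dimension of $\D$ does not depend on $N$.

All steps will be multiples of vectors of the form
\[
 v(\zeta)=\big([u-x_0]_1,\ [u-x_0]_2,\ \zeta\big),
\]
which lie in a fixed plane $S$. Writing $v=v(\zeta)$, define
\[
 c(\zeta)=v^TGv,\qquad \theta(\zeta)=\frac{v^TJv}{c(\zeta)},\qquad
 Q(\zeta)=I-\frac{vv^TG}{c(\zeta)},\qquad
 p(\zeta)=\frac{Q(\zeta)e_3}{\norm{Q(\zeta)e_3}_G}.
\]
The vectors $v(\zeta)$ and $p(\zeta)$ form a $G$-orthogonal basis of $S$. If $R$
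is the $G$-orthogonal projector with null space $S$, then
\begin{equation}\label{eq:Q}
 Q(\zeta)=R+p(\zeta)p(\zeta)^TG.
\end{equation}
Let
\begin{equation}\label{eq:kappa}
 \kappa(\zeta,\xi)=p(\zeta)^TGp(\xi)=1-\half\norm{p(\zeta)-p(\xi)}_G^2 .
\end{equation}
Finally, for four independent variables $\sigma=(\zeta,\xi,\chi,\nu)$, define
\begin{equation}\label{eq:H}
\begin{gathered}
 \Pi=R+\chi\,p(\zeta)p(\xi)^TG,\qquad
 M=\theta(\zeta)I+\nu\big(Z_2-\theta(\zeta)Z_1\big),\\
 H(\sigma)=G^{-1}+\Pi\,(M^{-1}-G^{-1})\,\Pi^T .
\end{gathered}
\end{equation}
The matrix $H(\sigma)$ is a smooth function of $(\sigma,\D)$ near
$(\bar\sigma,\D_0)$, where $\bar\sigma=(1,1,1,0)$. It does not involve $m$. The
next result shows that the memory enters only through the argument $\sigma$.

\begin{lemma}\label{lem:H}
Let $k\ge1$. Suppose that {\rm(A)} holds, that the steps $s_0,\dots,s_{k-1}$ are
nonzero multiples of $v(\zeta_0),\dots,v(\zeta_{k-1})$, and that no update has
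been skipped. Let $o(k)=\max\{0,k-m\}$. Then $H_k=H(\sigma_k)$, where
\[
 \sigma_k=(\zeta_{k-1},\zeta_{o(k)},\chi_k,\nu_k),\qquad
 \chi_k=\prod_{i=o(k)+1}^{k-1}\kappa(\zeta_i,\zeta_{i-1}),\qquad
 \nu_k=\begin{cases}\omega&\text{if }k<m,\\0&\text{if }k\ge m.\end{cases}
\]
\end{lemma}

\begin{proof}
The stored pairs are those with indices $o(k),\dots,k-1$, preceded by the
initial pair if it exists and $k<m$. The full gradient difference for the newest
pair is $(Gs_{k-1},Es_{k-1})$, which gives $\theta_k=\theta(\zeta_{k-1})$. By
\eqref{eq:bfgs} and \eqref{eq:Z}, the leading block before pair $o(k)$ is
applied is the matrix $M$ with $\zeta=\zeta_{k-1}$ and $\nu=\nu_k$.

If a step has zero $w$-component, then \eqref{eq:bfgs} acts on the leading block
as the BFGS update with the pair $(s,Gs)$. For $s$ parallel to $v=v(\zeta)$, the
inverse of the block is updated by $H\leftarrow QHQ^T+vv^T/c$. As
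$QG^{-1}Q^T=G^{-1}-vv^T/c$, this is equivalent to the classical relation (see
Broyden~\cite{Bro})
\[
 H-G^{-1}\leftarrow Q(H-G^{-1})Q^T .
\]
Finally, \eqref{eq:Q} and the identities $Rp=0$ and $p^TGR=0$ give
\[
 Q(\zeta_{k-1})\cdots Q(\zeta_{o(k)})=R+\chi_k\,p(\zeta_{k-1})p(\zeta_{o(k)})^TG.
 \qedhere
\]
\end{proof}

\subsection{The limiting configuration}

Let $F(\sigma;g)=-e_3^TH(\sigma)g$, which is the third component of the
quasi-Newton step. Define
\[
 \rho(x)=[u-x]_1/[u-x_0]_1 .
\]
For the data $\D_0$ we have $v(1)=\vb$, $c(1)=\theta(1)=57$ and
$\rho(\xb)=30/57$.

\begin{lemma}\label{lem:ref}
For the data $\D_0$ and the matrix $\bar H=H(\bar\sigma)$, the following hold.
\begin{enumerate}[\bf(a)]
\item If $\vb^Tg=0$, then $\bar Hg=\big(g-\frac13(\yb^Tg)\vb\big)/57$. In
 particular, $\vb^T\gb=0$ and
 \[
  \xb-\bar H\gb=\big(\tfrac{103}{57},\ \tfrac{115}{57},\ 1\big).
 \]
\item The matrix $\bar H$ is positive definite. The quadratic model at $\xb$ with
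 gradient $\gb$ and Hessian $\bar H^{-1}$ attains its minimum on the ray
 $\xb-t\gb$, $t\ge0$, at an interior point of $[\ell,u]$.
\item The partial derivatives of $F$ at $(\bar\sigma;\gb)$ satisfy
 \[
  \frac{F_\zeta}{\rho(\xb)}=\frac16,\qquad
  \frac{F_\xi}{\rho(\xb)}=\frac23,\qquad
  \frac{F_\nu}{\rho(\xb)}=\frac8{2565}.
 \]
\end{enumerate}
\end{lemma}

\begin{proof}
At the reference point, $\Pi=Q=I-\frac13\vb\yb^T$ and $M=57I$. If $\vb^Tg=0$,
then $Q^Tg=g$ and $QG^{-1}g=G^{-1}g$, so that $\bar Hg=Qg/57$. Direct
calculation gives $\vb^T\gb=0$, $\yb^T\gb=114$ and $Q\gb=-(76,61,30)$. As
$\xb=(27,54,27)/57$, part~(a) follows.

For part~(b), $\bar H^{-1}$ is the BFGS update of $57I$ with the pair
$(\vb,19\yb)$. It is therefore positive definite, and
\[
 \gb^T\bar H^{-1}\gb=57\norm{\gb}^2+(19\cdot114)^2/57=57\,(1733+1444).
\]
The minimizing step is $t=1733/(57\cdot3177)<1/100$. The point $\xb-t\gb$ is
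interior for every $t\in[0,1/100]$.

For part~(c), let $r=Qe_3=\frac13(-1,-2,2)$. Then
\[
 Ar=\tfrac13(8,-5,2),\qquad r^T\gb=8,\qquad \gb^TAr=-121,\qquad
 Q'(1)=-\tfrac13\big(r\yb^T+\vb(Ar)^T\big).
\]
The product $Q(\zeta)Q(\xi)$ equals $\Pi$ with $\chi=\kappa(\zeta,\xi)$, and
\eqref{eq:kappa} shows that the gradient of $\kappa$ vanishes when $\zeta=\xi$.
It follows that
\[
 \Pi_\zeta=Q'Q=-\tfrac13\vb(Ar)^T\quad\text{and}\quad
 \Pi_\xi=QQ'=-\tfrac13r\yb^T .
\]
Let $Y=\frac1{57}I-G^{-1}$, and note that $G^{-1}\yb=\vb/19$ and
$G^{-1}Ar=r/19$. As $Q\vb=0$ and $Q\yb=(-5,-4,-2)$, we obtain
\[
 -F_\xi=e_3^T\big(\Pi_\xi Y\gb+QY\Pi_\xi^T\gb\big)
 =-\frac13\cdot\frac23\cdot\frac{114}{57}-\frac83\cdot\frac{-2}{57}
 =-\frac{20}{57}.
\]
Next, $\theta(\zeta)=19\norm{Av}^2/v^TAv$ and $\yb^TAe_3=-5$ give
$\theta'/\theta=-\frac{10}9-\frac23=-\frac{16}9$. As $\Pi_\zeta^T\gb=0$,
\[
 -F_\zeta=e_3^T\big(\Pi_\zeta Y\gb+(1/\theta)'Q\gb\big)
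 =\frac13\Big(\frac{121}{57}+\frac8{19}\Big)-\frac{16}9\cdot\frac{30}{57}
 =-\frac5{57}.
\]
Lastly, $(M^{-1})_\nu=-aa^T/57^2$, $[Qa]_3=\frac23$ and $a^T\gb=8$ give
$F_\nu=16/(3\cdot57^2)$. Division by $30/57$ completes the proof.
\end{proof}

Part~(a) shows that the projected quasi-Newton point at $\xb$ is $\vb=(1,2,1)$.
The chord from $\xb$ to this point is parallel to $\vb$ and orthogonal to the
gradient. Part~(c) will show that this configuration attracts the iterates,
because $\frac16+\frac23<1$. The positivity of all three derivatives will
guarantee that it is approached from the side on which the test \eqref{eq:sign}
is passed.

\section{Convergence Analysis}\label{sec:conv}

\subsection{Convergence to a nonstationary point}

\begin{proposition}\label{prop:trap}
There is a $\delta_0\in(0,\frac1{100}]$ such that for each
$\delta\in(0,\delta_0)$ there is an $r_\delta>0$ with the following property.
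Suppose that {\rm(A)} holds and that $\D$ is within $r_\delta$ of $\D_\delta$.
Then, for every $m\ge1$, Algorithm~\ref{alg} generates an infinite convergent
sequence $\{x_k\}$ such that
\[
 \norm{x_k-\xb}\le\tfrac1{100}\quad\text{and}\quad[g_k]_3>7
 \quad\text{for all }k\ge1 .
\]
\end{proposition}

\begin{proof}
\emph{Step 1: A neighborhood of the limiting configuration.}
By Lemma~\ref{lem:ref}, \eqref{eq:kappa} and continuity, there are constants
$K\ge1$ and $r_0\in(0,\frac1{100}]$ such that the statements below hold whenever
$\D$ is within $r_0$ of $\D_0$, the points $x$ and $x'$ are within $r_0$ of
$\xb$, and $\norm{\sigma-\bar\sigma}_\infty\le r_0$. Here $g=Gx-b$.
\begin{enumerate}[\bf(N1)]
\item The matrix $H(\sigma)$ is positive definite. The point $x$ is interior, as
 is the minimizer on the ray $x-tg$ of the model with Hessian $H(\sigma)^{-1}$.
 The point $\hat x=x-H(\sigma)g$ satisfies $[\hat x]_1>[u]_1$,
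 $[\hat x]_2>[u]_2$ and $[\ell]_3<[\hat x]_3<[u]_3$.
\item $7<[g]_3<\rho(x)c(\zeta)$ and $[g]_3\norm{v(\zeta)}<c(\zeta)$.
\item The derivatives of $F$ at $(\sigma;g)$ satisfy
 \[
  \frac{F_\zeta}{\rho(x')}\in(0.16,0.17),\quad
  \frac{F_\xi}{\rho(x')}\in(0.66,0.67),\quad
  \frac{F_\nu}{\rho(x')}\in(0,1),\quad
  \frac{|F_\chi|}{\rho(x')}\le K.
 \]
\item $0\le1-\kappa(\zeta,\xi)\le K(\zeta-\xi)^2$.
\end{enumerate}
At the reference point, (N2) reads $7<8<30$ and $8\sqrt6<57$. The constants $K$
and $r_0$ do not depend on $m$.

Write $\rho_k=\rho(x_k)$. Suppose that $k\ge1$, that Lemma~\ref{lem:H} applies,
and that $(x_k,\sigma_k)$ is in this neighborhood. By (N1), all three variables
are free at the Cauchy point, so $\hat x_k=x_k-H_kg_k$, and the projection
changes only the first two components of $\hat x_k$. All previous steps lie in
$S$, so the first two components of $u-x_k$ are $\rho_k$ times those of
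$u-x_0$. Therefore
\begin{equation}\label{eq:chord}
 P(\hat x_k)-x_k=\rho_kv(\zeta_k),\quad\text{where}\quad
 \zeta_k=F(\sigma_k;g_k)/\rho_k .
\end{equation}
Define $\Delta_k=\zeta_{k-1}-\zeta_k$ for $k\ge1$, and $\Delta_k=0$ for $k\le0$.

\medskip\noindent
\emph{Step 2: The first iteration.}
Let $\delta$ be small and let $\D$ be near $\D_\delta$. The matrix
$B_0=\theta_0I+\omega(Z_2-\theta_0Z_1)$ is then near $I$, and $g_0$ is near
$-b_\delta$. The path $P(x_0-tg_0)$ has breakpoints $t_1$, $t_2$ and $t_3$ near
$\frac1{20}$, $\frac23$ and $2$. For $0\le t\le\frac32$, the right derivative of
$q_0$ along the path is
\[
 (t-1)\sum_{i:\,t_i>t}[g_0]_i^2+O(\norm{B_0-I}),
\]
and the sum includes $i=3$. This derivative is negative on $[0,0.9]$ and
positive at $t=1.1$. Hence the first two variables are on their upper bounds at
the Cauchy point, and the third is free and minimizes the model. It follows that
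$z_0=\hat x_0=x_0^c$ and $d_0=v(\zeta_0)$, where $\zeta_0$ depends continuously
on $\D$ and equals $1$ at $\D_\delta$.

At $\D_\delta$ we have $\phi(\alpha)-\phi(0)=\frac{57}2\alpha^2-(27-\delta)\alpha$,
so that $\phi'(0)<0$ and $\phi(1)>\phi(0)$. These inequalities persist for
nearby data, and (L2) implies that the line search is exact. At $\D_\delta$ this
gives
\[
 x_1=\frac{27-\delta}{57}\,\vb,\qquad \rho_1=\frac{30+\delta}{57},\qquad
 g_1=\gb+\frac\delta3(5,-2,-1),\qquad \yb^Tg_1=114-5\delta .
\]
Lemma~\ref{lem:ref}(a) then gives $F(\bar\sigma;g_1)=(30-\frac43\delta)/57$, and
\eqref{eq:chord} gives
\[
 \Delta_1=\frac{7\delta}{90+3\delta}>0 .
\]
For nearby data, $\sigma_1=(\zeta_0,\zeta_0,1,\nu_1)$ with
$\nu_1\in\{0,\omega\}$. Thus $x_1$ and $\Delta_1$ tend to the values above as
$\D\to\D_\delta$, uniformly in $m$. We may therefore choose $\delta_0$, and then
$r_\delta$, so that $\D$ is within $r_0$ of $\D_0$, $\Delta_1>0$, and the number
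$\tau=8(\Delta_1+\omega)$ satisfies
\begin{equation}\label{eq:small}
 |\zeta_0-1|+\tau\le r_0,\qquad \norm{x_1-\xb}+\tau\le r_0,\qquad
 K\tau^2\le r_0,\qquad K^2\tau\le0.01 .
\end{equation}

\medskip\noindent
\emph{Step 3: The remaining iterations.}
We prove the following statement by induction on $k\ge1$.
\begin{quote}
The steps $s_0,\dots,s_{k-1}$ are exact line-search steps along
$v(\zeta_0),\dots,v(\zeta_{k-1})$, and $\norm{s_i}<\Delta_i$ for $1\le i<k$. The
point $(x_k,\sigma_k)$ lies in the neighborhood of Step~1. The numbers
$\Delta_1,\dots,\Delta_k$ are positive and their sum is at most $\tau$.
\end{quote}
The case $k=1$ was established in Step~2. Assume that the statement holds for
$k$. The previous search was exact, so $g_k^Tv(\zeta_{k-1})=0$ and
\[
 g_k^Tv(\zeta_k)=-\Delta_k[g_k]_3<0 .
\]
The test \eqref{eq:sign} is therefore passed, and $d_k=\rho_kv(\zeta_k)$ is a
descent direction. By (N2), the minimizer of $\phi$ is
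\[
 \alpha_k=\frac{\Delta_k[g_k]_3}{\rho_kc(\zeta_k)}<\Delta_k<\half .
\]
This implies $\phi(1)>\phi(0)$, so the line search returns $\alpha_k$ by (L2).
The pair is stored, and (N2) gives $\norm{s_k}<\Delta_k$. Consequently
$\norm{x_{k+1}-x_1}\le\tau$. The numbers $\zeta_0,\dots,\zeta_k$ lie in
$[\zeta_0-\tau,\zeta_0]$, we have $0\le\nu_{k+1}\le\tau$, and (N4) gives
$1-K\tau^2\le\chi_{k+1}\le1$. It follows from \eqref{eq:small} that
$(x_{k+1},\sigma_{k+1})$ lies in the neighborhood of Step~1.

It remains to estimate $\Delta_{k+1}$. The secant equation
$H_{k+1}(g_{k+1}-g_k)=x_{k+1}-x_k$ implies that
$\hat x_{k+1}=x_k-H_{k+1}g_k$. Also,
\[
 P(\hat x_k)-x_{k+1}=\rho_{k+1}v(\zeta_k)\quad\text{and}\quad
 P(\hat x_{k+1})-x_{k+1}=\rho_{k+1}v(\zeta_{k+1}).
\]
Subtracting the third components gives
\begin{equation}\label{eq:diff}
 \rho_{k+1}\Delta_{k+1}=[\hat x_k]_3-[\hat x_{k+1}]_3
 =F(\sigma_k;g_k)-F(\sigma_{k+1};g_k).
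\end{equation}
By Lemma~\ref{lem:H},
\[
 \sigma_k-\sigma_{k+1}
 =\big(\Delta_k,\ \Delta_{k+1-m},\ \chi_k-\chi_{k+1},\ \nu_k-\nu_{k+1}\big).
\]
If $m=1$, then $\chi_k=\chi_{k+1}=1$. Otherwise, $\chi_{k+1}$ is obtained from
$\chi_k$ by including the factor $\kappa(\zeta_k,\zeta_{k-1})$ and, if $k\ge m$,
removing the factor $\kappa(\zeta_{k+1-m},\zeta_{k-m})$. All factors lie in
$(0,1]$. In either case, (N4) and \eqref{eq:small} give
\[
 K|\chi_k-\chi_{k+1}|\le K^2(\Delta_k^2+\Delta_{k+1-m}^2)
 \le0.01\,(\Delta_k+\Delta_{k+1-m}).
\]
Now apply the mean-value theorem to \eqref{eq:diff} and use (N3). As
$\nu_k\ge\nu_{k+1}$, the result is
\begin{equation}\label{eq:rec}
 0.15\Delta_k+0.65\Delta_{k+1-m}\le\Delta_{k+1}
 \le0.18\Delta_k+0.68\Delta_{k+1-m}+(\nu_k-\nu_{k+1}).
\end{equation}
The first inequality shows that $\Delta_{k+1}>0$. The second has now been
established for each of the indices $1,\dots,k$, and summation gives
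\[
 \sum_{i=1}^{k+1}\Delta_i\le\Delta_1+0.86\,\tau+\omega
 =(0.125+0.86)\,\tau<\tau .
\]
This completes the induction. As $\sum_{k\ge1}\norm{s_k}\le\tau$, the iterates
converge. The stated bounds follow from $r_0\le\frac1{100}$ and (N2).
\end{proof}

Proposition~\ref{prop:trap} applies directly to a run that starts at the origin.
The next result shows that a single iteration produces the same situation from
nearly every other point.

\begin{theorem}[Failure of \LB]\label{thm:main}
For each $\delta\in(0,\delta_0)$ there are constants $\varepsilon>0$ and $C>0$
such that the following hold for all $N\ge0$ and $W>0$.
\begin{enumerate}[\bf(a)]
\item The objective of \eqref{QP} is a strictly convex quadratic whose Hessian
 has condition number less than $400$.
\item Let Algorithm~\ref{alg} be applied to \eqref{QP} with any $m\ge1$ and any
 line search satisfying {\rm(L1)} and {\rm(L2)}. Suppose that the starting point
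 is the origin or, if $N\ge1$, any point $(x,w)\in\Omega$ such that
 \begin{equation}\label{eq:start}
  e^Tw\ge C\sqrt N .
 \end{equation}
 Then the iterates converge to a nonstationary point $(x_\infty,0)$ with
 $\norm{x_\infty-\xb}\le\frac1{100}$. Moreover,
 \[
  f(x_\infty,0)>-7\qquad\text{and}\qquad\min_\Omega f<-19 .
 \]
\item Convergence to a nonstationary point persists under all sufficiently small
 perturbations of the Hessian, the linear term and the bounds, with the origin
 replaced by the vector of lower bounds. The permitted size of the perturbation
 does not depend on $m$ or on the starting point.
\end{enumerate}
\end{theorem}

\begin{proof}
Part~(a) holds if $\varepsilon<1/1203$. For \eqref{QP} we have $G=19A$ and
$b=b_\delta$, while $J=G^2+\varepsilon^2aa^T$ if $N\ge1$ and $J=G^2$ if $N=0$.
In addition, $\nabla_wf(x,0)=(1+\varepsilon a^Tx)h>0$. If the starting point is
the origin, then (A) holds with no initial pair, and $\D$ is within
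$O(\varepsilon^2)$ of $\D_\delta$.

Now let the starting point $(x,w)$ satisfy \eqref{eq:start}, and write
$\lambda=h^Tw$, so that $C\le\lambda\le\norm w$. We take $\varepsilon C\ge1$.
The constants implied by the $O$-terms below are independent of $\varepsilon$,
$C$, $N$, $W$ and the starting point. The gradient is
\[
 \nabla_xf=Gx-b_\delta+\varepsilon\lambda a,\qquad
 \nabla_wf=w+(1+\varepsilon a^Tx)h .
\]
As $a>0$ and $x$ is bounded, every component of $(x,w)-\nabla f$ is negative if
$\varepsilon C$ is sufficiently large. The first quasi-Newton matrix is $I$, so
the Cauchy point is the origin and the search direction is $s=-(x,w)$. The
gradient difference for the unit step is
\[
 y=-\big(Gx+\varepsilon\lambda a,\ \ w+\varepsilon(a^Tx)h\big).
\]
It follows that
\begin{equation}\label{eq:sy}
 \frac{s^Ts}{\norm w^2}=1+O(1/C),\qquad
 \frac{y^Ts}{\norm w^2}=1+O(1/C),\qquad
 \frac{y^Ty}{\norm w^2}=1+O(\varepsilon^2+1/C).
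\end{equation}
Furthermore, $\phi'(1)=b_\delta^Tx-\lambda=O(\norm w)$ and
$\phi'(0)=\phi'(1)-y^Ts$. As $\phi$ is quadratic,
\[
 \frac{\phi'(1)}{\phi'(0)}=O(1/C)\qquad\text{and}\qquad
 \frac{\phi(1)-\phi(0)}{\phi'(0)}=\frac12+O(1/C).
\]
For large $C$, the unit step satisfies \eqref{eq:wolfe} strictly and is accepted
by (L1). The new iterate is the origin, and (A) holds there with the initial
pair $(s,y)$.

Choose the scaling factor in \eqref{eq:Z} to be
$\omega=\varepsilon^2\lambda^2/y^Ts$. Then \eqref{eq:sy} gives
\[
 \theta_0=1+O(\varepsilon^2+1/C),\qquad 0<\omega=O(\varepsilon^2),\qquad
 Z_1=\frac{y^Ts}{s^Ts}\,\frac{xx^T}{\varepsilon^2\lambda^2}
    =O\Big(\frac1{\varepsilon^2C^2}\Big),
\]
and
\[
 Z_2=\Big(a+\frac{Gx}{\varepsilon\lambda}\Big)
     \Big(a+\frac{Gx}{\varepsilon\lambda}\Big)^T
    =aa^T+O\Big(\frac1{\varepsilon C}\Big).
\]
Choose $\varepsilon$ small and then $C$ large so that $\D$ is within
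$r_\delta/2$ of $\D_\delta$ for all the starting points of part~(b).
Proposition~\ref{prop:trap} shows that the iterates converge to a point
$(x_\infty,0)$ with $\norm{x_\infty-\xb}\le\frac1{100}$. At this point the third
variable is strictly between its bounds and the third partial derivative is at
least $7$, so the point is not stationary.

We have $f(\xb,0)=-\frac{729}{114}+\frac9{19}\delta>-6.4$ and
$\norm{\nabla_xf(\xb,0)}<42$. Convexity then gives $f(x_\infty,0)>-6.82$. On the
other hand, the feasible point $x=(1,\frac32,0)$, $w=0$ has objective value
$-\frac{79}4+\delta$. This proves part~(b).

For part~(c), fix $N$ and $W$. The feasible points satisfying \eqref{eq:start}
form a compact set. The inequalities that determine the first iteration are
strict, as is the inequality in (A). With $\omega$ defined by the same formula,
$\D$ is a continuous function of the problem and the starting point. For all
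sufficiently small perturbations, therefore, the first iteration leads to the
vector of lower bounds, (A) holds, and $\D$ is within $r_\delta$ of $\D_\delta$.
The last two statements also hold for a run that starts at the vector of lower
bounds. Proposition~\ref{prop:trap} applies as before, and none of these
requirements involves $m$.
\end{proof}

\begin{corollary}\label{cor}
Fix $\delta$, $\varepsilon$ and $C$ as in Theorem~\ref{thm:main}, and let
$m\ge1$ be arbitrary.
\begin{enumerate}[\bf(a)]
\item If $N=0$, then \LB{} converges to a nonstationary interior point from
 every feasible point in a neighborhood of the origin.
\item If $N\ge1$ and the starting point is uniformly distributed in $\Omega$,
 then \LB{} converges to a nonstationary point with probability at least
 \[
  1-\Big(\frac{3C}{W\sqrt N}\Big)^N .
 \]
\end{enumerate}
\end{corollary}

\begin{proof}
Part~(a) follows from Proposition~\ref{prop:trap}, because $x_0$ is one of the
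data. For part~(b), the set of $w\ge0$ that violate \eqref{eq:start} has volume
$(C\sqrt N)^N/N!$, and $N!\ge(N/3)^N$.
\end{proof}

With $N=1$ and $W$ large, the probability of failure in four variables is
arbitrarily close to one. With $W=2$ and $n=N+3$, the probability of success is
at most $n^{-n/2+o(n)}$.

The stopping tests do not reveal the failure. Once the iterates are near $\xb$,
the third component of $P(x_k-g_k)-x_k$ exceeds $0.4$ in magnitude, so the test
on the projected gradient is not met for any useful tolerance. However, the code
also declares convergence when the relative reduction in $f$ is below a
tolerance. The objective values converge, so this test is eventually met for
every positive tolerance. For a small tolerance, the method thus reports
convergence at a point that is far from optimal.

\subsection{Convergence with a Cauchy-decrease test}

The quasi-Newton matrices in Proposition~\ref{prop:trap} remain near
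$\bar H^{-1}$, and the quasi-Newton directions are good ones. At the limiting
configuration, the projected path $P(\xb-\alpha\bar H\gb)$ leaves $\xb$ with
slope $-\gb^T\bar H\gb=-1733/57$. The slope along the chord is zero, and the end
of the chord \emph{increases} the model by $150/19$. The decrease obtained at
the Cauchy point is therefore lost in Step~3.

We now return to the general problem \eqref{BC} and the notation of
Section~\ref{sec:method}. Given $\eta_C\in(0,1]$, consider the requirement
\begin{equation}\label{eq:cauchy}
 z_k\in\Omega\quad\text{and}\quad q_k(z_k)\le\eta_C\,q_k(x_k^c),
\end{equation}
which is familiar from trust-region methods~\cite{CGT,LM}. The truncated point
of Step~3 satisfies \eqref{eq:cauchy}, because $q_k$ is convex and
$q_k(\hat x_k)\le q_k(x_k^c)\le0$. Hence \eqref{eq:cauchy} holds for the
original method. It holds for Algorithm~\ref{alg} if the test \eqref{eq:sign} is
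replaced by
\begin{equation}\label{eq:newtest}
 q_k\big(P(\hat x_k)\big)\le\eta_C\,q_k(x_k^c),
\end{equation}
which costs $O(mn+m^2)$ operations with the compact representation of $B_k$. It
also holds if $z_k$ is found by a projected search on the model that starts at
$x_k^c$.

\begin{theorem}[Convergence with Cauchy decrease]\label{thm:conv}
Suppose that $\mu I\preceq\nabla^2f(x)\preceq LI$ on $\Omega$, where $\mu\ge0$
and $L>0$, and let $f^*=\min_\Omega f$. Let $\{x_k\}$ be an infinite sequence of
nonstationary feasible points generated by Algorithm~\ref{alg}, with Step~3
replaced by any rule satisfying \eqref{eq:cauchy}. Assume that each $\alpha_k$
satisfies the first inequality of \eqref{eq:wolfe}, and that either
$\alpha_k\ge1$ or $\phi'(\alpha_k)\ge\eta_W\phi'(0)$. Then $f(x_k)\to f^*$. If
$\mu>0$, then $f(x_k)-f^*$ converges to zero Q-linearly.
\end{theorem}

\begin{proof}
Each stored pair satisfies $y=\bar Gs$ for some $\mu I\preceq\bar G\preceq LI$,
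so that $y^Ty\le Ly^Ts$. It follows from \eqref{eq:bfgs} that
$0\prec B_k\preceq\beta I$, where $\beta=1+(m+1)L$. Let $x(t)=P(x_k-tg_k)$ and
\[
 \gamma_k=\max_{x\in\Omega}\big\{-g_k^T(x-x_k)-\half\beta\norm{x-x_k}^2\big\},
\]
where the maximum is attained at $x(1/\beta)$.

First we show that $q_k(x_k^c)\le-\gamma_k/4$. Write $x_k^c=x(t_c)$. If
$t_c\ge1/\beta$, then $q_k(x_k^c)\le q_k\big(x(1/\beta)\big)\le-\gamma_k$.
Otherwise, let $s=x_k^c-x_k$ and let $p$ be the right derivative of $x(t)$ at
$t_c$. Local minimality gives
\[
 0\le(g_k+B_ks)^Tp\le-\norm p^2+\beta\norm s\norm p,
\]
so that $\norm p\le\beta\norm s$. The definition of the projection gives
$-g_k^Ts\ge\norm s^2/t_c\ge\beta\norm s^2$. The slope of $-g_k^Tx(t)$ is at most
$\norm p^2$ for $t>t_c$, and hence
\[
 \gamma_k\le-g_k^Ts+\norm p^2/\beta\le-2g_k^Ts .
\]
Therefore $q_k(x_k^c)\le g_k^Ts+\half\beta\norm s^2\le\half g_k^Ts\le-\gamma_k/4$.

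Condition \eqref{eq:cauchy} now implies that
\begin{equation}\label{eq:descent}
 -g_k^Td_k\ge\tfrac14\eta_C\gamma_k+\half d_k^TB_kd_k .
\end{equation}
The assumptions on the step and the bound on $\nabla^2f$ give
\begin{equation}\label{eq:decrease}
 f(x_k)-f(x_{k+1})\ge\eta_A|g_k^Td_k|
 \min\Big\{1,\ \frac{(1-\eta_W)|g_k^Td_k|}{L\norm{d_k}^2}\Big\}.
\end{equation}
As $\Omega$ is bounded, it follows that $g_k^Td_k\to0$ and $\gamma_k\to0$. Let
$x^*$ be a minimizer. Substituting $x=x_k+\lambda(x^*-x_k)$ in the definition of
$\gamma_k$ and using convexity gives
\[
 \gamma_k\ge\lambda\big(f(x_k)-f^*\big)
   +\half\lambda(\mu-\lambda\beta)\norm{x^*-x_k}^2
 \quad\text{for all }\lambda\in(0,1].
\]
Dividing by $\lambda$ and letting $k\to\infty$, and then $\lambda\to0$, shows
that $f(x_k)\to f^*$.

If $\mu>0$, the choice $\lambda=\mu/\beta$ gives
$\gamma_k\ge(\mu/\beta)\big(f(x_k)-f^*\big)$. Moreover, $1/\theta_k\le1/\mu$
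whenever a pair is stored, and each of the at most $m$ updates produces an
inverse of norm at most $(L/\mu)^2\norm{B^{-1}}+1/\mu$. Thus $\norm{B_k^{-1}}$
is bounded. By \eqref{eq:descent}, the minimum in \eqref{eq:decrease} is bounded
away from zero. Hence $f(x_k)-f(x_{k+1})$ is at least a fixed positive multiple
of $f(x_k)-f^*$.
\end{proof}

\section{Summary and Conclusions}\label{sec:summary}

Version~3.0 of \LB{} can converge to a nonstationary point of a strictly convex
quadratic program with a modest condition number. The failure occurs for every
memory size, is stable under perturbation, and can occur from nearly every
starting point. It differs from classical jamming in that the variables that
move remain at a positive distance from their bounds. The projection turns a
good quasi-Newton direction into a chord that becomes orthogonal to the
gradient, and the updates generated by the resulting steps preserve this state.

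These results show that a search along the chord, protected only by a sign test,
is not a safe substitute for a projected search. The test \eqref{eq:newtest}
removes the difficulty for convex problems at a cost comparable to that of one
product with the quasi-Newton matrix.

The analysis concerns Algorithm~\ref{alg} in exact arithmetic, and no numerical
experiments are reported. The constants $\delta_0$, $\varepsilon$ and $C$ are
obtained by continuity and have not been evaluated. In particular, the values of
$W$ or $N$ needed in Corollary~\ref{cor}(b) may be large. How often the
mechanism affects problems that arise in applications is a separate question.

\begin{thebibliography}{99}

\bibitem{AO}
A.~Asl and M.~L. Overton.
Analysis of limited-memory BFGS on a class of nonsmooth convex functions.
\emph{IMA J. Numer. Anal.}, 41(1):1--27, 2021.

\bibitem{Ber}
D.~P. Bertsekas.
Projected Newton methods for optimization problems with simple constraints.
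\emph{SIAM J. Control Optim.}, 20(2):221--246, 1982.

\bibitem{Bro}
C.~G. Broyden.
The convergence of a class of double-rank minimization algorithms 2. The new
algorithm.
\emph{J. Inst. Math. Appl.}, 6(3):222--231, 1970.

\bibitem{BLNZ}
R.~H. Byrd, P.~Lu, J.~Nocedal, and C.~Zhu.
A limited memory algorithm for bound constrained optimization.
\emph{SIAM J. Sci. Comput.}, 16:1190--1208, 1995.

\bibitem{CGT}
A.~R. Conn, N.~I.~M. Gould, and Ph.~L. Toint.
Global convergence of a class of trust region algorithms for optimization with
simple bounds.
\emph{SIAM J. Numer. Anal.}, 25(2):433--460, 1988.

\bibitem{Dai}
Y.-H. Dai.
Convergence properties of the BFGS algorithm.
\emph{SIAM J. Optim.}, 13(3):693--701, 2002.

\bibitem{Diao}
R.~Diao.
Counterexamples for BFGS-type methods under arbitrary strong Wolfe constants.
arXiv:2609.09686, 2026.

\bibitem{FGWZ}
M.~W. Ferry, P.~E. Gill, E.~Wong, and M.~Zhang.
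Projected-search methods for bound-constrained optimization.
arXiv:2110.08359, 2021.

\bibitem{LBG}
S.~Laue, M.~Blacher, and J.~Giesen.
Optimization for classical machine learning problems on the GPU.
arXiv:2203.16340, 2022.

\bibitem{LM}
C.-J. Lin and J.~J. Mor\'e.
Newton's method for large bound-constrained optimization problems.
\emph{SIAM J. Optim.}, 9(4):1100--1127, 1999.

\bibitem{LN}
D.~C. Liu and J.~Nocedal.
On the limited memory BFGS method for large scale optimization.
\emph{Math. Program.}, 45:503--528, 1989.

\bibitem{Mas}
W.~F. Mascarenhas.
The BFGS method with exact line searches fails for non-convex objective
functions.
\emph{Math. Program.}, 99:49--61, 2004.

\bibitem{MN}
J.~L. Morales and J.~Nocedal.
Remark on ``Algorithm 778: L-BFGS-B: Fortran subroutines for large-scale bound
constrained optimization''.
\emph{ACM Trans. Math. Software}, 38(1):7:1--7:4, 2011.

\bibitem{MT}
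J.~J. Mor\'e and D.~J. Thuente.
Line search algorithms with guaranteed sufficient decrease.
\emph{ACM Trans. Math. Software}, 20(3):286--307, 1994.

\bibitem{Wol}
P.~Wolfe.
On the convergence of gradient methods under constraint.
\emph{IBM J. Res. Dev.}, 16:407--411, 1972.

\bibitem{Xie}
Y.~Xie.
BFGS on convex nonsmooth functions: convergence and failure.
arXiv:2611.39599, 2026.

\bibitem{ZBLN}
C.~Zhu, R.~H. Byrd, P.~Lu, and J.~Nocedal.
Algorithm 778: L-BFGS-B: Fortran subroutines for large-scale bound-constrained
optimization.
\emph{ACM Trans. Math. Software}, 23(4):550--560, 1997.

\end{thebibliography}

\end{document}
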